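\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{informal}{Informal Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{procedure}{Procedure}
\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{On the Limits of Ascending Price Discovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ascending auctions, such as the combinatorial clock auction (CCA), are valued for their ability to discover market-clearing prices. When items are complements, such prices need not exist. We show that ascending auctions fail even when they do exist and are easy to find.

First, consider markets with $m$ items and a strict Walrasian equilibrium in item prices. An auction that can raise and lower prices finds the optimal allocation in polynomially many rounds. We prove that every ascending auction with $Q\ge m$ rounds loses a factor $\Omega(\sqrt{m/\log Q})$ in welfare. This holds even with personalized bundle prices, which guarantee full efficiency if the number of rounds is unlimited. It also holds if all prices may be reset $\Theta(\sqrt{m/\log Q})$ times.

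Second, consider markets with at least $\log(2m)$ copies of each item. Here non-monotone item prices approach full efficiency as the supply grows. We prove that the best welfare ratio of an anonymous ascending auction of polynomial length is $\Theta(\log m)$, however large the supply is. The lower bound persists for $\exp(m^{1/5})$ rounds.

Both lower bounds allow randomization, any allocation rule and a sealed-bid supplementary round. A variant of the CCA matches the second bound, and matches the first up to a polylogarithmic factor when $Q$ is polynomial.
\end{abstract}

\section{Introduction}

Large spectrum sales are usually run as ascending auctions. The auctioneer posts prices, the bidders name their preferred packages, and some of the prices rise. In the combinatorial clock auction (CCA) \cite{PRR}, these bids determine the allocation. Its two-stage version \cite{ACM} adds a final round of sealed supplementary bids. The main argument for these designs is \emph{price discovery}: the clock should find roughly competitive prices, and so direct each bidder to the few packages that matter.

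Bousquet, Cai, Hunkenschr\"oder and Vetta \cite{BCHV} gave the first welfare guarantee for the CCA. For $n$ truthful bidders, $m$ items and packages of size at most $\mathcal C$, they bounded its \emph{welfare ratio}, the worst-case ratio of optimal to achieved welfare, by $O(\mathcal C^2\log n\log^2m)$. They also showed that the ratio depends heavily on the price increments and the stopping rule. This raises a broader question. With the best possible rules, can an ascending auction be efficient in markets that do have competitive prices?

There are two standard settings in which to ask this. The first is a market that has a Walrasian equilibrium. The second is a market with many copies of each item, where an approximate equilibrium always exists. Auctions that move prices in both directions do well in both settings, provided in the first that the equilibrium has no ties. Hence communication complexity is no obstacle. Nevertheless, the answer is negative in both.

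Say that an auction has \emph{length} $Q$ if it has at most $Q$ clock rounds, after which each bidder may send a sealed message of $Q$ bits.

\begin{informal}
For every $Q\ge m$ there are markets with a strict Walrasian equilibrium and polynomially bounded integer values on which every ascending auction of length $Q$ has welfare ratio $\Omega(\sqrt{m/\log Q})$. The auction may be randomized and may quote a separate price for each bundle to each bidder.
\end{informal}

The CCA of \cite{BCHV} adds $\epsilon\cdot(\text{demand})$ to each price. If it added $\epsilon\cdot(\text{demand}-1)$ instead, it would reach the exact optimum of these markets in polynomially many rounds. An ascending auction needs exponential length just to achieve ratio $m^{1/2-\delta}$, for any fixed $\delta>0$. Occasional price cuts do not repair this. If values may have polynomially many bits, the same bound holds with $\Theta(\sqrt{m/\log Q})$ complete resets of the prices.

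\begin{informal}
Suppose each item has $B\ge\log(2m)$ copies. Every anonymous ascending auction of length $\exp(m^{1/5})$ has welfare ratio $\Omega(\log m)$, even with bundle prices and for arbitrarily large $B$.
\end{informal}

In contrast, non-monotone anonymous item prices achieve ratio $1+\epsilon$ once $B=\Omega(\epsilon^{-2}\log m)$. Finally, standard multiplicative updates show that a simple clock is essentially as good as any ascending auction of polynomial length.

\begin{informal}
A CCA with anonymous item prices, multiplicative increments and a randomized allocation rule has polynomially many rounds and welfare ratio $O(\log m)$ for $B\ge\log(2m)$. Its ratio is $O(\sqrt m\log m)$ for $B=1$.
\end{informal}

Section~\ref{sec:overview} discusses earlier work and Section~\ref{sec:model} defines the model. Section~\ref{sec:upper} proves the welfare guarantees. Our main results, the two lower bounds, are proved in Sections~\ref{sec:walras} and~\ref{sec:large}.

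\section{An Overview of Ascending Auctions}\label{sec:overview}

Ascending auctions differ in the prices they quote. The CCA uses anonymous item prices. At the other extreme, iBundle \cite{PU} and the ascending proxy auction \cite{AM} use personalized bundle prices.

\subsection{Social Welfare}

For gross substitutes, ascending item prices lead to a Walrasian equilibrium \cite{KC,GS}. For general valuations, the auctions of \cite{PU,AM} are efficient under truthful bidding, but may need exponentially many bids. The closest work to ours is by Blumrosen and Nisan \cite{BN10}. They proved that an ascending auction lacking either bundle prices or personalized prices can obtain a vanishing fraction of the optimal welfare. They presented this as a justification for using both features. They also compared single and multiple price trajectories \cite{BN05}.

For auctions with both features, the only welfare lower bounds we know of are those that apply to all communication protocols. In particular, ratio $m^{1/2-\delta}$ requires exponential communication for general valuations \cite{Nis}. Such bounds cannot separate ascending prices from non-monotone ones.

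Non-monotone item prices solve the linear programming relaxation of the allocation problem with polynomially many queries \cite{NS,BN09}. This gives the optimum when there is a strict equilibrium. With randomized rounding \cite{RT}, it gives ratio $1+\epsilon$ when $B=\Omega(\epsilon^{-2}\log m)$. These are the benchmarks for our lower bounds.

\subsection{Practical Implications}

No choice of increments, stopping rule or winner determination removes the losses above, and neither does a supplementary round of feasible size. What removes them is the freedom to lower prices. In our instances, the auctioneer learns which prices should have stayed low only after raising them.

The results are worst-case statements, and the instances use complementarities. As in \cite{BCHV,BN10}, bidders answer clock prices truthfully, so the bounds concern information and not incentives.

\subsection{Related Work}

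Sun and Yang \cite{SY} handle a class of complements with an auction that moves prices in both directions. Ben-Zwi, Lavi and Newman \cite{BLN} study when ascending item prices reach an equilibrium beyond gross substitutes, and \cite{BZN} gives a computational hardness result for submodular bidders. Abernethy, Lahaie and Telgarsky \cite{ALT} analyse non-monotone auctions as subgradient methods.

Several of our ingredients have earlier sources. Multiplicative prices come from \cite{GK,BGN,KV}. The pairwise conflicts in Section~\ref{sec:walras} are in the spirit of \cite{Nis}. The nested sets in Section~\ref{sec:large} follow the lower bounds for online covering \cite{BuN}. Lemma~\ref{lem:sealed} adapts the hidden-bundle constructions for simultaneous protocols \cite{DNO,DRV} to large supply. The new ingredients are the constructions that force ascending prices to exclude valuable bundles before they are seen, analysed in Lemmas~\ref{lem:locks} and~\ref{lem:mask}.

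\section{The Auction Model}\label{sec:model}

There are $n$ bidders and a set $M$ of $m$ items, each available in $B$ copies. Bidder $i$ has a monotone valuation $v_i:2^M\to\{0,1,\dots,v_{\max}\}$ with $v_i(\emptyset)=0$. An allocation gives each bidder a subset of $M$ and uses each item at most $B$ times. The maximum welfare is $\Opt$. The welfare ratio of an auction on a family of markets is the supremum of $\Opt$ divided by the expected welfare. Logarithms are binary.

We often define a valuation by a \emph{list} of bundles with values. The value of $T$ is then the largest value of a listed bundle inside $T$, or $0$ if there is none. A \emph{price function} is any $p:2^M\to[0,\infty]$ with $p(\emptyset)=0$.

\begin{procedure}[An auction of length $Q$]\
\begin{enumerate}
\item In each of at most $Q$ clock rounds, the auctioneer gives each bidder $i$ a price function $p$ and a linear order on bundles. Her \emph{answer} is the first bundle $T$ maximizing $v_i(T)-p(T)$, together with $v_i(T)$.
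\item The transcript is published. The bidders simultaneously send messages of $Q$ bits. Each message is an arbitrary function of the sender's valuation and the transcript.
\item The auctioneer chooses any allocation. It need not consist of bundles that were bid on.
\end{enumerate}
\end{procedure}

All choices may be adaptive and randomized, and computation is unlimited. A round in which a bidder names $q$ demanded bundles counts as $q$ rounds. A \emph{run} is a maximal sequence of consecutive rounds in which no bidder sees the price of any bundle fall. The auction is \emph{ascending} if it has one run. It is \emph{anonymous} if in each round all bidders get the same prices and order. We may assume that an auction obeys its limits on rounds and runs on every sequence of answers, by stopping it otherwise.

For $B=1$, a \emph{strict equilibrium} consists of item prices $p^*\ge0$ and a partition $(O_1,\dots,O_n)$ of $M$ such that
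\[
v_i(O_i)-p^*(O_i)\ \ge\ v_i(T)-p^*(T)+1\qquad\text{for all $i$ and all }T\ne O_i .
\]
Summing over bidders shows that this partition is optimal.

Each lower bound uses a distribution over markets, so we may fix the coins of the auction. We use Hoeffding's bound $\Pr[\mathrm{Bin}(N,\frac12)\le(\frac12-\delta)N]\le e^{-2\delta^2N}$. We also use Pinsker's inequality: the law of $(X,Y)$ is within total variation distance $\sqrt{I(X;Y)}$ of the product of its marginals. Two further facts will be useful.

\begin{fact}\label{fact:same}
Suppose valuation $w$ answers a query at prices $p$ with the bundle $T^\circ$, of utility $u$. Let $v$ satisfy $v(T^\circ)\ge w(T^\circ)$, and suppose $v(T)-p(T)<u$ whenever $v(T)>w(T)$. Then $v$ gives the same answer.
\end{fact}
\begin{proof}
Any $T$ with $v(T)-p(T)\ge u$ has $v(T)\le w(T)$. So it maximizes $w-p$ and has $v(T)=w(T)$. The bundle $T^\circ$ is such a $T$, and it is the first maximizer of $w-p$.
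\end{proof}

\begin{fact}\label{fact:round}
Suppose the bidders independently pick random bundles of size at most $C$, each item is picked at most $B/6$ times in expectation, and $B\ge\log(2C)$. Serve a bidder unless one of her items is picked by at least $B$ other bidders. This is feasible, and conditional on her pick she is served with probability at least $1/2$.
\end{fact}
\begin{proof}
Feasibility is immediate. A given item is picked by at least $B$ others with probability at most $(B/6)^B/B!\le2^{-B}\le1/(2C)$.
\end{proof}

\section{Social Welfare Guarantees for Clock Auctions}\label{sec:upper}

Both results in this section follow from standard methods. Let $D_j$ be the number of bids in the current round that contain item $j$.

\subsection{Clocks that Move in Both Directions}

\begin{theorem}\label{thm:tat}
In a market with a strict equilibrium, start from $p=0$ and update
\[
p_j\leftarrow\max\{0,\ p_j+\epsilon(D_j-1)\},\qquad \epsilon=1/(nm).
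\]
After at most $nm^2v_{\max}^2$ updates the bids are exactly $O_1,\dots,O_n$. The ellipsoid method obtains these bids in $\mathrm{poly}(m,\log v_{\max})$ rounds of anonymous item prices.
\end{theorem}
\begin{proof}
Let $z_j=D_j-1$, and suppose $q\ge1$ bidders bid on a bundle $S_i\ne O_i$. Each of them weakly prefers $S_i$ at $p$ and prefers $O_i$ by at least $1$ at $p^*$. Adding these inequalities gives $\langle p^*-p,z\rangle\ge q$. Also $\|z\|^2\le mq^2\le nmq$. So the update reduces $\|p-p^*\|^2$ by at least $2\epsilon q-\epsilon^2nmq\ge\epsilon$. Initially $\|p-p^*\|^2\le mv_{\max}^2$.

Similarly, $\langle p'-p,z\rangle\ge q/2>0$ for every $p'$ in the cube $p^*+[0,\frac1{2m}]^m$. Thus $z$ separates $p$ from this cube, as the ellipsoid method requires.
\end{proof}

\subsection{Ascending Clocks}

\begin{procedure}[A CCA with multiplicative increments]\label{proc:cca}
Start with $p_j=1/(8Bm)$ and repeat the following \emph{stage}.
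\begin{enumerate}
\item Add $p(M)/m$ to every item price. Let $P$ be the new value of $p(M)$.
\item Hold up to $n$ rounds, multiplying $p_j$ by $2^{D_j/(nB)}$ after each. As soon as $p(M)\ge2P$, begin a new stage. If this does not happen in $n$ rounds, stop.
\end{enumerate}
Choose one of the last two stages at random (or the only stage), and round its bids as described below.
\end{procedure}

\begin{theorem}\label{thm:upper}
Procedure~\ref{proc:cca} has $O(n\log(2nv_{\max}))$ rounds. Its welfare ratio is $O(\log m)$ if $B\ge\log(2m)$, and $O(\sqrt m\log m)$ if $B=1$.
\end{theorem}
\begin{proof}
Assume $\Opt\ge1$. For a stage, let $W$ be the total value of its bids divided by $n$. Since $2^x-1\le x$ on $[0,1]$, a round raises $p(M)$ by at most the total price of its bids divided by $nB$. So every stage except the last has $W\ge BP$. Now $W\le nv_{\max}$, while $BP$ starts at $1/4$ and at least quadruples with each stage. This bounds the number of rounds.

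In each round of the last stage, the bids have total value at least $\Opt-Bp(M)$. Hence that stage has $W\ge\Opt-2BP$. If it is the only stage, then $W\ge\Opt/2$. Otherwise let $P'$ and $W'$ refer to the preceding stage. That stage ends with $p(M)<4P'$, so $P<8P'$ and $\Opt\le W+16W'$. In both cases the chosen stage has $\E[W]\ge\Opt/32$.

Within a stage, each price starts at $P/(2m)$ or more and ends below $4P$. So each item lies in at most $nB\lambda$ bids, where $\lambda=\log(8m)$. Give each bid weight $x=1/(n\lambda)$. Then each bidder has total weight at most $1$, each item has total weight at most $B$, and the weighted value is $W/\lambda$.

If $B\ge\log(2m)$, let each bidder pick at most one of her bids, each with probability $x/6$. By Fact~\ref{fact:round}, each bid is accepted with probability at least $x/12$.

If $B=1$, toss a coin. On heads, accept at most one bid with more than $\sqrt m$ items, each with probability $x/\sqrt m$. This is possible because these bids have total weight at most $\sqrt m$. On tails, each bidder picks at most one of her other bids, each with probability $x/(2\sqrt m)$. A pick is accepted if it meets no other pick, which has probability at least $1/2$. So each bid is accepted with probability at least $x/(8\sqrt m)$.
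\end{proof}

\section{A Lower Bound for Markets with a Walrasian Equilibrium}\label{sec:walras}

\begin{theorem}\label{thm:walras}
Let $k,t,r$ be integers with $k$ sufficiently large, $1\le t\le k$ and $r\ge50\log k$. There is a family of markets with $B=1$, $n\le2k^2$, $m\le4rk^2$ and $v_{\max}\le rk^{O(t)}$ with the following properties.
\begin{enumerate}
\item Each market has a strict equilibrium, and each valuation is given by a list of bundles of size at most $4rk$.
\item Every auction with at most $t$ runs and length $Q\le2^{r/10}$ has welfare ratio at least $k/3$ on the family.
\end{enumerate}
\end{theorem}

For Informal Theorem 1, take $t=1$, $r=\lceil50\log Q\rceil$ and $k=\lfloor\sqrt{m/(4r)}\rfloor$. Any unused items go to one extra single-minded bidder, whose value of at most $m+1$ is negligible below. Taking $t=k$ gives the statement about resets. In terms of the package size $\mathcal C=4rk$, the bound is $\Omega(\mathcal C/\log Q)$.

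Here is the idea. Most of the welfare comes from $k$ large bidders. Their bundles conflict, except for one compatible choice that is stored at a secret address. The address is split into shares, each held by a group of $24$ small bidders called a \emph{lock}. In equilibrium, one member of the lock, the \emph{holder}, buys a bundle that encodes the share. Its items are expensive, and this steers the large bidders to the right address.

The holder also has exponentially many \emph{decoy} bundles of higher value. To price these out while sparing her equilibrium bundle, the auctioneer needs a key. The other $23$ members reveal the key, but only after their own decoys have been priced out. Until then, all $24$ look alike. So with probability $1/24$ the auctioneer starts with the holder, and her share is lost until prices fall. Placing the locks in $t$ layers makes this happen in each of $t$ runs.

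\subsection{The Instance}

A \emph{link} of length $q$ is a set $E$ of $2q$ new items, indexed by $[q]\times\{0,1\}$. For $x\in\{0,1\}^q$, let $E[x]=\{(j,x_j):j\in[q]\}$ and let $\bar x$ be the complementary string. Then $E[x]$ and $E[\bar x]$ partition $E$. More generally, $|E[x]\cap E[\bar y]|$ is the Hamming distance $\dist(x,y)$.

Let $J=\lceil72\ln k\rceil$, and take $k>24J+25$. Each of the layers $1,\dots,t$ has $J$ locks. The $24$ bidders of a lock are indexed by $\mathbb Z_{24}$. Layer $t+1$ consists of the $k$ large bidders. The items form three kinds of links:
\begin{itemize}
\item $A_i$, of length $r$, for each lock bidder $i$;
\item $E_{g,i}$, of length $r$, for each lock $g$ and each bidder $i$ in the next layer;
\item $F_{i,i'}$, of length $3r$, for each pair $i<i'$ of large bidders.
\end{itemize}
There are at most $k^2$ lock bidders and $(3+o(1))rk^2$ items. Put
\[
a_\ell=(10k)^{t+1-\ell},\qquad d_\ell=2ra_\ell,\qquad V=3k^2d_1 .
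\]

\paragraph{Random choices.} Each lock $g$ has a \emph{key} $\kappa_g\in\{0,1\}^r$, a \emph{share} $y_g\in\{0,1\}^r$ and a holder $h_g\in\mathbb Z_{24}$. These are uniform and independent. Let $y^\ell$ be the vector of shares in layer $\ell$. For a vector $u$ of $J$ strings of length $r$, let $\oplus u$ be their bitwise sum modulo $2$. The \emph{address} is $s^*=\oplus y^t$. Choose $x^*\in\{0,1\}^{3r}$ uniformly. Each large bidder $i$ has a \emph{table} $f_i:\{0,1\}^r\to\{0,1\}^{3r}$ with $f_i(s^*)=x^*$. All other table entries are uniform and independent.

For a lock $g$, and for a bidder $i$ in a layer $\ell\ge2$, define
\[
\Top_g(x)=\bigcup_{i'\in g}A_{i'}[x],\qquad
\In_i(u)=\bigcup_{g'\text{ in layer }\ell-1}E_{g',i}[\bar u_{g'}].
\]
In layer $1$, read $\In_i$ as the empty set.

\paragraph{Lock bidders.} Bidder $i$ of lock $g$ in layer $\ell$ has the following list.
\begin{itemize}
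\item \emph{Top decoys:} $\Top_g(x)$, of value $3d_\ell$, for every $x$ with $\dist(x,\kappa_g)\ge r/4$.
\item \emph{Input decoys} (only if $\ell\ge2$): $\In_i(u)$, of value $d_\ell$, for every $u$ with $\dist(u,y^{\ell-1})\ge r/4$. Here the distance counts all $Jr$ bits.
\item One bundle $O_i$ of value $d_\ell$. If $i$ is not the holder, then $O_i=\In_i(y^{\ell-1})\cup A_i[\bar\kappa_g]$. If she is the holder, then
\[
O_i=\In_i(y^{\ell-1})\cup A_i[\bar\kappa_g]\cup\Top_g(\kappa_g)\cup\bigcup_{i'\text{ in layer }\ell+1}E_{g,i'}[y_g].
\]
\end{itemize}

\paragraph{Large bidders.} For every $u$, large bidder $i$ lists at value $V$ the bundle
\[
\In_i(u)\cup\bigcup_{i'>i}F_{i,i'}[x]\cup\bigcup_{i'<i}F_{i',i}[\bar x],\qquad\text{where }x=f_i(\oplus u).
\]
Let $O_i$ be her bundle for $u=y^t$. Her valuation is determined by $f_i$ alone.

Every listed bundle in the market has at most $4rk$ items.

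\begin{lemma}\label{lem:eq}
The bundles $O_i$ form a strict equilibrium. In particular, $\Opt\ge kV$.
\end{lemma}
\begin{proof}
The holder receives her whole link $A_i$. Every other link is split into complementary halves between two bidders. So the $O_i$ partition $M$.

Price every item at $1$. For each lock $g$ in layer $\ell$, add $a_\ell$ to the price of each item of $A_i[\bar\kappa_g]$, for all $i\in g$. Also add $8a_{\ell+1}$ to the price of each item of every $E_{g,i'}[y_g]$.

In layer $\ell$, a top decoy costs at least $24a_\ell r/4=3d_\ell$, and an input decoy costs at least $8a_\ell r/4=d_\ell$. So no decoy has positive utility. Each layer has at most $k$ bidders, so $O_i$ costs at most
\[
r\,(J+25+a_\ell+9ka_{\ell+1})<2ra_\ell=d_\ell .
\]
Its utility is therefore at least $1$. A large bidder's bundle for $u$ costs $Jr+3r(k-1)+8\dist(u,y^t)$. This is uniquely minimized at $u=y^t$, where it is less than $V$. Finally, adding an item to a listed bundle costs at least $1$.
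\end{proof}

\subsection{What the Clock Rounds Reveal}

Fix a deterministic auction. For bidder $i$ of lock $g$ in layer $\ell$, define a \emph{public valuation} $w_i$. It lists $\Top_g(x)$ at value $3d_\ell$ for \emph{all} $x$. If $\ell\ge2$, it also lists $\In_i(u)$ at value $d_\ell$ for \emph{all} $u$. It involves none of the random choices.

Call $i$ \emph{exhausted} in a round if her maximum utility under $w_i$ is at most $d_\ell$. Equivalently, every bundle containing some $\Top_g(x)$ costs her at least $2d_\ell$. This depends only on her prices, and it persists to the end of the run.

We simulate the auction as follows. A lock $g$ in layer $\ell$ is \emph{opened} in the first round of run $\ell$ in which one of its bidders is exhausted. Let $b_g$ be the least index of such a bidder. If there is no such round, it is opened after run $\ell$, with $b_g=0$. (Runs that do not occur are treated as empty runs at the end of the clock phase.) Before their lock is opened, bidders answer according to $w_i$. From the opening round onward, they answer according to $v_i$. Large bidders always use $v_i$. Supplementary messages are computed from the true valuations and the simulated transcript.

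Put $c_g=h_g-b_g\in\mathbb Z_{24}$. Fix all random choices except the holders. We can recover $h$ from $c$ by running the simulation, because $b_g$ is known before the true valuations in $g$ are needed. So $h\mapsto c$ is a bijection, and $c$ is uniform and independent of the other choices. From now on we treat $c$, in place of $h$, as part of the random input.

Call $g$ \emph{jammed} if $c_g=0$. The probability that some layer has no jammed lock is at most $t(23/24)^J\le k^{-2}$.

\begin{lemma}\label{lem:locks}
Fix $c$ such that each layer $\ell\le t$ has a jammed lock $g_\ell$.
\begin{enumerate}
\item The simulated transcript up to the end of run $\ell$ is a function of the keys, the tables and the shares other than $y_{g_\ell}$.
\item The simulated and real transcripts differ with probability at most $nQe^{-r/8}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For fixed tables, $y_{g_\ell}$ affects only the valuations of the holder of $g_\ell$ and of the lock bidders in layer $\ell+1$. The latter are not used before run $\ell+1$. The holder's valuation is used in runs $1,\dots,\ell$ only if $g_\ell$ is opened during run $\ell$. As the lock is jammed, she is then exhausted for the rest of that run. Every bundle containing her $O_i$ costs at least $2d_\ell$, while $O_i$ is listed at $d_\ell$. So deleting $O_i$ from her list does not change her answers. The remaining list does not involve $y_{g_\ell}$. This proves the first claim.

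For the second, consider a simulated answer $T^\circ$ of bidder $i$ in an unopened lock $g$ of layer $\ell$. If $\ell\ge2$, then $v_i\le w_i$. If $\ell=1$, then $v_i\le\max\{w_i,d_1\}$, and $T^\circ$ has utility above $d_1$ because $i$ is not exhausted. In both cases, Fact~\ref{fact:same} shows that the answer is correct if $v_i(T^\circ)\ge w_i(T^\circ)$.

This inequality is trivial if $w_i(T^\circ)=0$. Otherwise, choose by a fixed rule a bundle inside $T^\circ$ that $w_i$ lists at value $w_i(T^\circ)$. It suffices that this \emph{witness} be a decoy.

\smallskip\noindent\textbf{Case (1):} the witness is $\Top_g(x)$. The simulation has not yet used $\kappa_g$. By Hoeffding's bound, $\dist(x,\kappa_g)<r/4$ with probability at most $e^{-r/8}$.

\smallskip\noindent\textbf{Case (2):} the witness is $\In_i(u)$. Then $i$ is exhausted. Since $g$ is unopened, we are in one of the runs $1,\dots,\ell-1$. By the first claim, the simulation so far does not depend on $y_{g_{\ell-1}}$. That share is also independent of the tables, because $\ell-1<t$. So $\dist(u,y^{\ell-1})<r/4$ with probability at most $e^{-r/8}$.

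\smallskip
A union bound over bidders and rounds shows that all simulated answers are correct, except with probability $nQe^{-r/8}$. In that event the two transcripts agree.
\end{proof}

\subsection{The Welfare Ratio}

The holders can disclose the address in the supplementary round. The next lemma shows that this comes too late.

\begin{lemma}\label{lem:tables}
Let $s^*$ and $x^*$ be uniform, and draw the tables as above. Consider a deterministic protocol among $k$ players, in which player $i$ sees only $f_i$ and the transcript $\Pi$ takes at most $2^\Lambda$ values. Any list of $q$ strings computed from $(\Pi,s^*)$ contains $x^*$ with probability at most $q2^{-3r}+k\sqrt{\Lambda/2^r}$.
\end{lemma}
\begin{proof}
Let $\mu$ be the law of $(\Pi,s^*,x^*)$. Let $\nu$ be its law when the tables are instead uniform and independent of $(s^*,x^*)$. Under $\nu$, the list contains $x^*$ with probability at most $q2^{-3r}$.

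The inputs giving a transcript $\pi$ form a product set. So Bayes' rule gives
\[
\mu(\pi,s,x)=\nu(\pi,s,x)\prod_{i=1}^k\alpha_i,\qquad
\alpha_i=2^{3r}\Pr\nolimits_\nu[f_i(s)=x\mid\Pi=\pi].
\]
The total variation distance between $\mu$ and $\nu$ is thus $\E_\nu(1-\prod_i\alpha_i)^+\le\sum_i\E_\nu(1-\alpha_i)^+$. For fixed $\pi$ and $s$, the average of $(1-\alpha_i)^+$ over $x$ is the distance from uniform of the law of $f_i(s)$ given $\pi$. By Pinsker's inequality and concavity,
\[
\E_\nu(1-\alpha_i)^+\le\Big(2^{-r}\sum_sI_\nu(f_i(s);\Pi)\Big)^{1/2}.
\]
The entries of $f_i$ are independent under $\nu$, so the sum is at most $I_\nu(f_i;\Pi)\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walras}]
Fix $c$ as in Lemma~\ref{lem:locks}, all keys, and all shares except $y_{g_t}$. The address $s^*$ is still uniform. By Lemma~\ref{lem:locks}, the simulated clock phase followed by the large bidders' messages is a deterministic protocol on the tables. We may take $\Lambda=kQ(m+2)$. Its transcript $\Pi$ determines each $b_g$, and hence each holder. The address determines $y_{g_t}$. So $(\Pi,s^*)$ determines the lock bidders' messages, and with them the simulated allocation.

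Except with probability $k^22^{2r}2^{-3r}$, the only equalities $f_i(s)=f_{i'}(s')$ with $i\ne i'$ have $s=s'=s^*$. Suppose this is so, and that two large bidders $i<i'$ both obtain value $V$. Their bundles contain disjoint sets $F_{i,i'}[f_i(s)]$ and $F_{i,i'}[\overline{f_{i'}(s')}]$. Hence $f_i(s)=f_{i'}(s')=x^*$, and the division of $F_{i,i'}$ reveals $x^*$. So $x^*$ is among at most $k^2$ strings read from the allocation.

By Lemmas~\ref{lem:locks} and~\ref{lem:tables}, the real auction serves two or more large bidders with probability at most
\[
k^{-2}+2k^2Qe^{-r/8}+k^22^{-r}+k^22^{-3r}+k\sqrt{kQ(m+2)/2^r}.
\]
Since $k\le2^{r/50}$, $Q\le2^{r/10}$ and $m\le4rk^2$, each term is $O(k^{-2})$. The sum is therefore at most $1/k$ for large $k$. The lock bidders obtain total value at most $3k^2d_1=V$. So the expected welfare is at most $V+V+kV/k=3V$, while $\Opt\ge kV$ by Lemma~\ref{lem:eq}.
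\end{proof}

\section{A Lower Bound for Markets with Large Supply}\label{sec:large}

\begin{theorem}\label{thm:large}
There is a constant $c>0$ such that the following holds for all sufficiently large $m$ and all $B\ge\log(2m)$. There is a family of markets with $n\le Bm$ and $v_{\max}\le m$ on which every anonymous ascending auction of length $Q\le\exp(m^{1/5})$ has welfare ratio at least $c\log m$.
\end{theorem}

Together with Theorem~\ref{thm:upper}, this determines the optimal ratio up to a constant factor.

The construction uses a random chain $S_1\supseteq S_2\supseteq\cdots$ with $L=\Theta(\log m)$ levels. All bidders have the same decoys. Those of level $\ell$ look like arbitrary subsets of $S_\ell$ of a certain size. In fact they all rely on the small set $S_L$, so together they yield little welfare. To learn about $S_{\ell+1}$, the auctioneer must first make all these subsets expensive. In doing so, he prices out some less valuable bundles inside $S_\ell\setminus S_{\ell+1}$. These hidden bundles do not conflict across levels. Each level of them yields as much welfare as all the decoys, up to a constant.

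\subsection{Hiding Bundles from the Clock}

Let $L$ be the largest integer with $4\cdot16^L\le m$. Put
\[
r=2^L,\qquad V_\ell=4^{L+1-\ell},\qquad\sigma_\ell=r\,8^{L-\ell},\qquad\gamma=\tfrac12(1-1/L).
\]
Let $S_1$ be a fixed set of $4r8^L$ items. For $\ell=1,\dots,L$, form $S_{\ell+1}$ by keeping each item of $S_\ell$ independently with probability $1/2$.

For $\ell\le h\le L$, a bundle $T$ \emph{passes test} $(\ell,h)$ if $|T\cap S_h|\ge\sigma_\ell\gamma^{h-\ell}$. Since $(1-1/L)^{L-1}\ge1/3$, these thresholds satisfy
\begin{equation}\label{eq:threshold}
\sigma_\ell\gamma^{h-\ell}\ \ge\ \sigma_\ell\gamma^{L-\ell}\ \ge\ rV_\ell/12\ \ge\ r/3 .
\end{equation}
For $\tau\le L$, let $w_\tau(T)$ be the largest $V_\ell$ with $\ell\le\tau$ such that $T$ passes the tests $(\ell,\ell),\dots,(\ell,\tau)$. Let it be $0$ if there is no such $\ell$. Then $w_\tau$ depends only on $S_1,\dots,S_\tau$. The \emph{decoy valuation} is $w=w_L$.

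A valuation is \emph{admissible} if it has the form $\max\{w,v'\}$, where, for some $\ell\le L$, the valuation $v'$ lists some $\sigma_\ell$-element subsets of $S_\ell$ at value $V_\ell/2$. We call these the \emph{hidden bundles} of level $\ell$.

\begin{lemma}\label{lem:mask}
Fix a deterministic anonymous ascending auction of length $Q$. There is a clock transcript, determined by the chain alone, with the following property. With probability at least $1-QLe^{-r/(6L^2)}$ over the chain, it is the real transcript for every profile of admissible valuations.
\end{lemma}
\begin{proof}
We simulate the auction, maintaining a \emph{phase} $\tau$ that starts at $1$. On receiving prices $p$, increase $\tau$ for as long as $\tau\le L$ and $\max_T(w_\tau(T)-p(T))\le V_{\tau+1}$. Then answer for all bidders according to $w_\tau$, where $w_{L+1}=w$.

When phase $\ell$ ends, every bundle that passes test $(\ell,\ell)$ costs at least $V_\ell-V_{\ell+1}>V_\ell/2$. Prices ascend. So from then on, any bundle whose value comes from a hidden bundle of level $\ell$ has negative utility. By Fact~\ref{fact:same}, all answers in phase $L+1$ are correct.

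Now let $T^\circ$ be an answer in phase $\tau\le L$. Its utility $u$ exceeds $V_{\tau+1}$. Let $v$ be admissible, and suppose $v(T)>w_\tau(T)$. A decoy of level at most $\tau$ cannot cause this, and neither can a hidden bundle of level $\tau$. So either $v(T)\le V_{\tau+1}$, or $v(T)$ comes from a hidden bundle of level below $\tau$. In both cases $v(T)-p(T)<u$. By Fact~\ref{fact:same}, the answer is correct for every admissible $v$ if $w(T^\circ)\ge w_\tau(T^\circ)$.

The event that a given round is answered in phase $\tau$ is determined by $S_1,\dots,S_\tau$, and so is $T^\circ$. Condition on these sets, and write $w_\tau(T^\circ)=V_\ell$. Then $T^\circ$ passes the tests $(\ell,\ell),\dots,(\ell,\tau)$. Expose the later sets one at a time. If $T^\circ$ passes test $(\ell,h)$, it fails test $(\ell,h+1)$ only if less than a $\gamma$ fraction of $T^\circ\cap S_h$ is kept. By \eqref{eq:threshold} and Hoeffding's bound, this has probability at most $e^{-r/(6L^2)}$. If all tests are passed, then $w(T^\circ)\ge V_\ell$. A union bound over $h$ and the rounds completes the proof.
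\end{proof}

\subsection{Hiding Bundles from the Supplementary Round}

We next need a market in which one round of sealed messages is of little use. Fix an integer $g$ with $2\le g\le r$. The \emph{$g$-market} has $r$ rows of $g(g+1)$ goods, each in $B$ copies. Each row is independently and uniformly split into $g+1$ labelled cells of size $g$. Taking unions across the rows gives sets $Y,A_1,\dots,A_g$. A \emph{transversal} is a set with one good from each row.

There are $g$ groups of $\lfloor Bg/6\rfloor$ bidders. Each bidder in group $a$ \emph{wants} each transversal inside $U_a=Y\cup A_a$ with probability $g^{-r}$, all independently. She is \emph{satisfied} if her bundle contains a wanted transversal. She should ask for one inside $A_a$, but she cannot tell $A_a$ from $Y$.

\begin{lemma}\label{lem:sealed}
Let $r$ be sufficiently large, $B\ge\log(2r)$ and $Q\le e^{r/16}$. In expectation, an optimal allocation of the $g$-market satisfies at least $Bg^2/48$ bidders. In expectation, any allocation computed from simultaneous $Q$-bit messages satisfies at most $8Bg$ bidders.
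\end{lemma}
\begin{proof}
A bidder in group $a$ wants some transversal inside $A_a$ with probability $1-(1-g^{-r})^{g^r}\ge1/2$. If she does, let her pick one uniformly. By symmetry, each good is picked at most $B/6$ times in expectation. Fact~\ref{fact:round} then satisfies at least $g\lfloor Bg/6\rfloor/4\ge Bg^2/48$ bidders in expectation.

For the second claim, call a transversal \emph{light} if it has at most $r/4$ goods in $Y$. Since $|Y|=rg$, at most $4Bg$ bidders receive more than $r/4$ goods of $Y$. At most $2B(g+1)\le3Bg$ bidders receive more than $gr/2$ goods in all. Every other satisfied bidder receives at most $gr/2$ goods, and they include a wanted light transversal. Call such a bidder \emph{lucky}.

Fix a bidder in group $a$, let $Z$ be her message, and condition on $U_a$. Let $X_1,X_2,\dots$ indicate which transversals of $U_a$ she wants. Put $\iota_j=I(X_j;Z\mid X_1,\dots,X_{j-1})$, so that $\sum_j\iota_j\le Q$. The $X_j$ are independent, so the chain rule gives $I(X_K;Z)\le\sum_{j\in K}\iota_j$ for every fixed index set $K$.

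Given $U_a$, the partition of the goods is independent of $(X,Z)$. Each transversal of $U_a$ is light with probability at most $e^{-r/8}$. Let $K$ index the light ones. Then the information between $X_K$ and $Z$, conditional on the partition, is at most $Qe^{-r/8}\le e^{-r/16}$.

Given the partition, the other messages are independent of $(X,Z)$. So, by Pinsker's inequality, we may replace $X_K$ by a copy independent of all messages, at a cost of $e^{-r/32}$ in probability. A bundle of at most $gr/2$ goods contains at most $(g/2)^r$ transversals. Hence the bidder is lucky with probability at most $2^{-r}+e^{-r/32}$. There are at most $Bgr/6$ bidders, so the expected number of lucky ones is at most $Bg$ for large $r$.
\end{proof}

\subsection{The Welfare Ratio}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Draw the chain. For each $\ell\le L$, place an independent $2^\ell$-market inside $S_\ell\setminus S_{\ell+1}$. Each good is represented by a block of $8^{L-\ell}$ items, chosen by a fixed rule. A bidder receives a good if she receives its whole block. Each bidder of this market has the valuation $\max\{w,v'\}$, where $v'$ lists her wanted transversals at value $V_\ell/2$. A transversal has $\sigma_\ell$ items, so this valuation is admissible. There are at most $B4^L$ bidders, and all values are at most $4^L\le m$.

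The market of level $\ell$ needs at most $2r8^L2^{-\ell}$ items. This is half the expected size of $S_\ell\setminus S_{\ell+1}$. By a Chernoff bound, all the markets fit except with probability $Le^{-r}$. If they do not fit, give every bidder the valuation $w$.

The markets use disjoint items and disjoint bidders. By Lemma~\ref{lem:sealed},
\[
\E[\Opt]\ \ge\ (1-o(1))\sum_{\ell=1}^L\frac{B4^\ell}{48}\cdot\frac{V_\ell}{2}\ =\ (1-o(1))\,\frac{LB4^L}{24}.
\]

We bound the auction's welfare by its value under $w$ plus its value from hidden bundles. By \eqref{eq:threshold}, $w(T)\le12|T\cap S_L|/r$. Since $\E|S_L|=8r4^L$, the first part has expectation at most $96B4^L$.

For the second part, run the auction on the simulated transcript of Lemma~\ref{lem:mask}. Condition on the chain and on all markets except that of level $\ell$. The transcript is then fixed, so the allocation is a function of simultaneous messages from the bidders of level $\ell$. Since $m<64r^4$, we have $\ln Q=O(r^{4/5})$, and Lemma~\ref{lem:sealed} applies. The expected value from hidden bundles is therefore at most
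\[
\sum_{\ell=1}^L8B2^\ell\cdot\frac{V_\ell}2\ \le\ 16B4^L .
\]
The real transcript differs from the simulated one with probability at most $QLe^{-r/(6L^2)}\le1/L$. Hidden bundles never yield more than $LB4^L$ in total. So the expected welfare is at most $113B4^L$, and the welfare ratio is $\Omega(L)=\Omega(\log m)$.
\end{proof}

\end{document}
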